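\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\dK}{d_{\mathrm{Kol}}}
\newcommand{\HH}{\mathbb H}

\title[Optimal error bounds for Jacobi processes]{Optimal error bounds and Wigner-type limit theorems for Jacobi processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare the empirical distribution of a Jacobi process on $[-1,1]^N$ with the free Jacobi flow having the same initial distribution. In the freezing limit their Kolmogorov distance lies between $1/(2N)$ and $C/N$ for all starting points, all parameters and all positive times, where $C$ is an absolute constant. At inverse temperature $2\kappa$ the distance is at most $(1+o(1))\log N/(\pi\sqrt\kappa\,N)$ with high probability, with the same uniformity, and the constant $1/(\pi\sqrt\kappa)$ is optimal.

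These bounds are invariant under rescaling, and they yield limit theorems of Wigner, Marchenko-Pastur and Wachter type without moment conditions. In particular, the Wigner-type theorem of Auer, Voit and Woerner holds for every initial distribution, and it holds for varying temperatures precisely if $N\kappa_N\to\infty$.
\end{abstract}

\maketitle

\section{Introduction}

The laws of Wigner, Marchenko-Pastur and Wachter describe the zeros of the classical orthogonal polynomials of high degree \cite{DS}, as well as the spectra of the corresponding random matrix ensembles. For the associated particle dynamics the limits depend on time and on the initial data, and they can be expressed through free probability. We refer to \cite{VW} for Bessel processes and to Auer, Voit and Woerner \cite{AVW} for Jacobi processes. In this paper we determine the size of the error in the Jacobi case.

Let $N\ge2$, $p,q>N-1$, $\kappa\in]0,\infty]$ and $A_N:=\{x\in\mathbb R^N:-1\le x_1\le\dots\le x_N\le1\}$. By a Jacobi process we mean any continuous $A_N$-valued weak solution of
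\begin{equation}\label{sde}
dX_{t,i}=\sqrt{\tfrac2\kappa(1-X_{t,i}^2)}\,dB_{t,i}+\Bigl((p-q)-(p+q)X_{t,i}+2\sum_{j:\,j\ne i}\frac{1-X_{t,i}X_{t,j}}{X_{t,i}-X_{t,j}}\Bigr)dt
\end{equation}
with a deterministic starting point $x\in A_N$ and with distinct coordinates for almost all $t$; see \cite{De2} for existence. In the deterministic case $\kappa=\infty$, there is a unique solution for each $x\in A_N$ by \cite[Theorem 1.1]{AVW}. We put $\mu_{N,t}:=\frac1N\sum_i\delta_{X_{t,i}}$.

The main result of \cite{AVW} (Theorem 1.2 there, and Theorem 4.1 for fixed $\kappa<\infty$) concerns parameters with $p_N/N,\,q_N/N\to\infty$ for which $p_N/q_N$ converges. It assumes that, after an affine rescaling, all moments of $\mu_{N,0}$ tend to those of a measure $\mu$, and that the $l$-th moment of $\mu$ is bounded by $(\gamma l)^l$ for some $\gamma$. The rescaled empirical distributions at time $t/(p_N+q_N)$ then tend to the free convolution of a dilation of $\mu$ with a semicircle law. For $p_N,q_N$ of order $N$, Demni, Gilliers and Hamdi \cite{DGH} proved that the deterministic system converges to the free Jacobi process of \cite{De1}. See also \cite{MP} for matrix-valued flows and \cite{TT} for $\kappa$ of order $1/N$. These are limit theorems for particular regimes, and they do not provide rates.

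We replace the regimes by a single inequality at fixed $N$. Put
\[
\alpha:=\max(q-N,0),\quad\beta:=\max(p-N,0),\quad\sigma(z):=1-z^2,\quad\tau(z):=\beta(1-z)-\alpha(1+z).
\]
The \emph{free Jacobi flow} $(\nu_t)_{t\ge0}$ is the unique weakly continuous family of probability measures on $[-1,1]$ with given $\nu_0$ for which $g(t,z):=N\int(z-\xi)^{-1}\nu_t(d\xi)$ satisfies
\begin{equation}\label{pde}
\partial_tg=-\partial_z(\sigma g^2+\tau g).
\end{equation}
Up to normalization, this is the equation of the free Jacobi process. We always take $\nu_0:=\mu_{N,0}$, and we write $\dK(\mu,\nu):=\sup_{x}|(\mu-\nu)(]-\infty,x])|$.

\begin{theorem}\label{thm-det}
There is an absolute constant $C$ such that for $\kappa=\infty$ and all $N\ge2$, $p,q>N-1$, $x\in A_N$ and $t>0$,
\[
\frac1{2N}\le\dK(\mu_{N,t},\nu_t)\le\frac CN .
\]
\end{theorem}

\begin{theorem}\label{thm-sto}
There is an absolute constant $C$ such that for all $\kappa\in]0,\infty[$, $N\ge2$, $p,q>N-1$, $x\in A_N$, $t>0$ and $\lambda\ge\log N$,
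\[
P\Bigl(N\dK(\mu_{N,t},\nu_t)>\frac1\pi\sqrt{\frac{\lambda\log N}{\kappa}}+C\Bigl(1+\frac1\kappa+\sqrt{\frac\lambda\kappa}\Bigr)\Bigr)\le3Ne^{-\lambda}.
\]
\end{theorem}

For fixed $\kappa$, the choice $\lambda=\log N+\sqrt{\log N}$ gives
\[
N\dK(\mu_{N,t},\nu_t)\le\frac{\log N}{\pi\sqrt\kappa}+O(\sqrt{\log N})
\]
with probability tending to $1$. The leading constant is optimal for every $\kappa$; see Proposition \ref{prop-opt}.

Since $\dK$ is invariant under increasing affine maps, both theorems apply on every scale of space and time. For the Wigner regime we obtain the following result. Here $\mu_{sc,R}$ is the semicircle law on $[-R,R]$, and $c\mu$ is the image of $\mu$ under $x\mapsto cx$.

\begin{theorem}\label{thm-wigner}
Let $p_N/N\to\infty$, $q_N/N\to\infty$ and $\kappa_N\in]0,\infty]$. Let $X^N$ be Jacobi processes with these parameters, and put
\[
a_N:=\sqrt{\frac{(p_N+q_N)^3}{4Np_Nq_N}},\qquad b_N:=\frac{p_N-q_N}{p_N+q_N},\qquad
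\tilde\mu_{N,t}:=\frac1N\sum_{i=1}^N\delta_{a_N(X^N_{t/(p_N+q_N),i}-b_N)} .
\]
Assume that $\tilde\mu_{N,0}$ tends weakly to some probability measure $\mu$ on $\mathbb R$. If $N\kappa_N\to\infty$, then for each $t>0$, almost surely,
\[
\tilde\mu_{N,t}\longrightarrow(e^{-t}\mu)\boxplus\mu_{sc,2\sqrt{1-e^{-2t}}}\qquad\text{weakly}.
\]
Conversely, if this convergence holds in probability for all $t>0$, then $N\kappa_N\to\infty$.
\end{theorem}

If $p_N/q_N\to c$, the scaling factor of \cite{AVW} is asymptotic to $2(1+c)^{-3/2}a_N$, so the limit agrees with the one found there.

The closest quantitative results known to us belong to the theory of eigenvalue rigidity. Huang and Landon \cite{HL} treat Dyson Brownian motion with $\kappa\ge1/2$, general potentials and general initial data, for short times and with a loss of powers of $\log N$; see \cite{HX} for recent work on the extreme particles. In equilibrium, the optimal local law is due to Bourgade, Mody and Pain \cite{BMP}. The constant $1/(\pi\sqrt\kappa)$ was obtained by Bourgade, Lopatto and Zeitouni \cite{BLZ} in the bulk of $\beta$-ensembles with a fixed analytic potential, and by Dai and Lu \cite{DL} for the Jacobi unitary ensemble. Theorem \ref{thm-sto} reaches this constant out of equilibrium, on the whole interval, and without any regularity of the initial data.

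From \cite{HL} we take the idea of comparing with the flow started at the empirical measure, along its characteristics. The description of the characteristics of the free Jacobi process by a radial Loewner equation is due to Izumi and Ueda \cite{IU}; see also \cite{H}. Two further ingredients avoid the logarithmic losses. The first is a local particle number which is monotone along the characteristics. The second is that the leading finite-size correction to the logarithm of the characteristic polynomial has a bounded imaginary part. We do not determine the best constant in Theorem \ref{thm-det}, and we do not treat the noncompact processes of \cite[Section 5]{AVW}.

Section 2 contains the equations for the Cauchy transforms. The deterministic case is settled in Section 3 and the stochastic case in Section 4. Section 5 derives the limit theorems. The estimates along the characteristics are proved in the appendix in Section 6.

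Throughout, $c,C>0$ are absolute constants which may change from line to line, $\asymp$ means equality up to such factors, and $\HH$ is the open upper half plane.

\section{Cauchy transforms of the empirical distributions and the free flow}

For $z\notin[-1,1]$ let $\ell(z):=\operatorname{dist}(z,[-1,1])$. Primes denote derivatives in $z$. Besides $g$ we use
\begin{align*}
L(t,z)&:=N\int\log(z-\xi)\,\nu_t(d\xi),& S(t,z)&:=N\int\frac{\sigma(\xi)}{z-\xi}\,\nu_t(d\xi),\\
K(t,z)&:=N\int\frac{\ell(z)^2}{|z-\xi|^2}\,\nu_t(d\xi),& I(t,z)&:=N\int\frac{\sigma(\xi)}{|z-\xi|^2}\,\nu_t(d\xi).
\end{align*}
A hat indicates that $\nu_t$ is replaced by $\mu_{N,t}$. The quantity $K\le N$ is the local particle number mentioned above. Note that $|S'|\le I$, and that $\sigma g-S+Nz$ is real and independent of $z$. We abbreviate
\[
n:=2N+\alpha+\beta,\qquad\theta:=1-1/\kappa,\qquad\vartheta:=1+1/\kappa,\qquad\chi(z):=\chi_1(1-z)-\chi_2(1+z),
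\]
where $\chi_1:=p-N-\beta$ and $\chi_2:=q-N-\alpha$ lie in $]-1,0]$.

\begin{lemma}\label{lem-ito}
With $dM(t,z):=-\sqrt{2/\kappa}\sum_i\sqrt{\sigma(X_{t,i})}\,(z-X_{t,i})^{-1}dB_{t,i}$,
\[
d\hat L=-\bigl(\sigma\hat g^2+(\tau+\chi)\hat g+\theta\hat S'+N(p+q-N)\bigr)dt+dM .
\]
\end{lemma}

\begin{proof}
The drift in \eqref{sde} equals $h_i:=(\tau+\chi+\sigma')(X_i)+2\sigma(X_i)\sum_{j\ne i}(X_i-X_j)^{-1}$. The rational function $\sigma\hat g^2+(\tau+\chi)\hat g+\hat S'+N(p+q-N)$ vanishes at $\infty$ and has at most simple poles, at the $X_i$, with residues $h_i$. It therefore equals $\sum_ih_i/(z-X_i)$. The second order term in It\^o's formula is $\kappa^{-1}\hat S'dt$, and the claim follows.
\end{proof}

\begin{lemma}\label{lem-flow}
The free Jacobi flow exists and is unique for every probability measure $\nu_0$ on $[-1,1]$. For $t\to\infty$ it tends weakly to the unique stationary solution $\nu_\infty$.
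\end{lemma}

\begin{proof}
Consider deterministic systems of $mN$ particles with parameters $m(N+\beta)$ and $m(N+\alpha)$ whose initial distributions tend to $\nu_0$. By Lemma \ref{lem-ito}, the functions $\hat g(t/m,z)/m$ satisfy \eqref{pde} up to an error $O(1/m)$, locally uniformly in $z$. The Arzel\`a-Ascoli theorem gives a solution as $m\to\infty$.

Expanding \eqref{pde} at $z=\infty$, we see that the $l$-th moment $m_l$ of $\nu_t$ satisfies $\dot m_l=-ln\,m_l+Q_l(m_1,\dots,m_{l-1})$ with a polynomial $Q_l$. The remaining claims follow by induction on $l$.
\end{proof}

Integration of \eqref{pde} gives
\begin{equation}\label{eq-L}
\partial_tL=-\bigl(\sigma g^2+\tau g+N(n-N)\bigr).
\end{equation}
In the stationary case this is a quadratic equation for $g$. It identifies $\nu_\infty$ as the Wachter law with density $\sqrt{(4N(n-N)\sigma-\tau^2)_+}/(2\pi N\sigma)$.

The \emph{characteristics} of \eqref{pde} are the solutions of $\dot z_u=v(u,z_u)$, where
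\begin{equation}\label{eq-v}
v:=2\sigma g+\tau=\sigma(z)\int\frac{\varrho_t(d\xi)}{z-\xi},\qquad\varrho_t:=2N\nu_t+\alpha\delta_1+\beta\delta_{-1}.
\end{equation}
Note that $v-2S+nz$ is real and independent of $z$. Along a characteristic, $\dot g=2zg^2+(\alpha+\beta)g$, and hence
\begin{equation}\label{eq-E}
E:=(\alpha+\beta)^2-4(\sigma g^2+\tau g)\quad\text{is constant},\qquad\ddot z=Ez+\alpha^2-\beta^2 .
\end{equation}

We also use the coordinate $\zeta$ in the unit disc defined by $z=(\zeta+\zeta^{-1})/2$, and regard all functions of $z$ as functions of $\zeta$. A subscript $\zeta$ denotes the derivative in $\zeta$. Put
\[
\delta:=1-|\zeta|^2,\qquad k:=|\zeta|/\delta^2,\qquad r:=\min(|z-1|,|z+1|).
\]
We have $2|\zeta|\,|z-\Re w|=|\zeta-w|\,|\zeta-\bar w|$ for $|w|=1$, and $|1-\zeta^2|^2=\delta^2+4(\Im\zeta)^2$. This implies $\ell\asymp\delta|1-\zeta^2|/|\zeta|$ and $r\asymp|1-\zeta^2|^2/|\zeta|$. Thus
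\begin{equation}\label{eq-geo}
k\asymp r/\ell^2,\qquad\delta|z_\zeta|\asymp\ell/|\zeta| .
\end{equation}

Let $\tilde\varrho_t$ be the conjugation invariant measure on the unit circle whose image under $\Re$ is $\varrho_t$. The characteristics then solve the radial Loewner equation
\[
\dot\zeta_u=V(u,\zeta_u),\qquad V(u,\zeta):=\zeta\int\frac{w+\zeta}{w-\zeta}\,\tilde\varrho_u(dw).
\]
In particular $|\zeta_u|$ is nondecreasing. Hence each point $(t,\zeta)$ is the end point of a unique characteristic $(\zeta_u)_{0\le u\le t}$, which depends holomorphically on $\zeta$. If $z_t\in\HH$, then $z_u\in\HH$ for all $u$. From now on, integrals over $u$ are taken along this characteristic, and a subscript $u$ means evaluation at $(u,\zeta_u)$.

Let $P(\zeta,w):=\delta/|w-\zeta|^2$ be the Poisson kernel. A direct computation gives
\begin{equation}\label{eq-R}
\mathcal R:=\Re V_\zeta+\frac{2\Re(\bar\zeta V)}\delta=\int P(\zeta,w)^2\,\tilde\varrho_t(dw).
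\end{equation}
Therefore $j_{u,t}:=\partial\zeta_u/\partial\zeta_t=\exp(-\int_u^tV_\zeta)$ satisfies
\begin{equation}\label{eq-a}
a_{u,t}:=|j_{u,t}|\,\frac{\delta_t}{\delta_u}=\exp\Bigl(-\int_u^t\mathcal R\Bigr)\le1 .
\end{equation}

The following facts will be proved in Section 6.

\begin{proposition}\label{prop-char}
Let $t>0$, and let $(z_u)_{0\le u\le t}$ be a characteristic in $\HH$.
\begin{enumerate}
\item $K_u$ is nonincreasing in $u$, and $\int_0^tk\,du\le C/K_t$.
\item $\int_0^t|\Im((1\pm z)g)|\,du\le\pi/2$ and $|\Im\int_0^tS'du|\le C$.
\item If $|\Re z_t|\le1$, then $\int_0^t(I+\Re S')\,du\le\frac12\log(N/K_t)+C$.
\item The measure $\nu_t$ has no atoms.
\end{enumerate}
\end{proposition}

For $|\zeta|\ge1/2$ we have $\delta^{-2}\le2k$. For $|\zeta|<1/2$ we have $\mathcal R\ge n/9$, and so $\delta^{-2}\le16\mathcal R/n$. Since $\int_0^ta_{u,t}\mathcal R\,du\le1$ and $K\le n$, part (1) yields
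\begin{equation}\label{eq-kernel}
\int_0^ta_{u,t}\,\delta_u^{-2}\,du\le C/K_t .
\end{equation}

\section{Error bounds in the deterministic case}

We begin with three pathwise estimates which hold for every $\kappa\in]0,\infty]$. The function
\[
D:=\hat L-L=N\int\log(1-2\xi\zeta+\zeta^2)\,(\mu_{N,t}-\nu_t)(d\xi)
\]
is holomorphic in the disc, real for real $\zeta$, and zero for $t=0$. We measure it by
\[
Y(t,\zeta):=\delta\,|D_\zeta(t,\zeta)|\le8N .
\]
Let $Z(t,\zeta)$ be the mean of $Y(t,\cdot)$ over the circle with center $\zeta$ and radius $(1-|\zeta|)/2$. By Cauchy's formula,
\begin{equation}\label{eq-cauchy}
|\partial_\zeta^jD|\le C\delta^{-j}Z(t,\zeta)\qquad(j=1,2,3)
\end{equation}
on the concentric disc of half that radius. As $Y$ and $K$ are invariant under conjugation, it will suffice to consider points $z\in\HH$.

\begin{lemma}\label{lem-path}
Along a characteristic in $\HH$ put
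\[
\mathcal M_t:=\int_0^tdM(u,\zeta_u),\qquad\mathcal M^*_t:=\delta_t\int_0^tj_{u,t}\,dM_\zeta(u,\zeta_u).
\]
Then
\begin{align}
|\Im D_t-\Im\mathcal M_t|&\le C\vartheta+C\int_0^tkZ(Y+\vartheta)\,du,\label{eq-ImD}\\
Y_t&\le F_t+C\int_0^tkZY\,du,\label{eq-Y}
\end{align}
where $F_t:=|\mathcal M_t^*|+C\vartheta\bigl(1+\int_0^ta_{u,t}\delta_u^{-2}Z_u\,du\bigr)$.
\end{lemma}

\begin{proof}
We subtract \eqref{eq-L} from Lemma \ref{lem-ito} and use $\hat S'-S'=(\sigma D')'$. This gives
\[
dD=-(VD_\zeta+\Phi+\mathcal E)\,dt+dM
\]
with $\Phi:=\theta S'+\chi g+N(p+q-n)$ and
\begin{align*}
\mathcal E&:=\sigma (D')^2+\theta(\sigma D')'+\chi D'\\
&=-\zeta^2D_\zeta^2+\theta\Bigl(\frac{2\zeta^3}{1-\zeta^2}D_\zeta-\zeta^2D_{\zeta\zeta}\Bigr)+\zeta\Bigl(\chi_1\frac{1-\zeta}{1+\zeta}+\chi_2\frac{1+\zeta}{1-\zeta}\Bigr)D_\zeta .
\end{align*}
By \eqref{eq-cauchy},
\[
|\mathcal E|\le CkZ(Y+\vartheta),\qquad\delta|\mathcal E_\zeta|\le CkZY+C\vartheta\delta^{-2}Z .
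\]
The function $\Lambda(\zeta):=\int_0^t\Phi(u,\zeta_u)\,du$ of the end point $\zeta=\zeta_t$ is holomorphic in the disc. By Proposition \ref{prop-char}(2) and symmetry, $|\Im\Lambda|\le C\vartheta$. The Schwarz lemma therefore gives $\delta|\Lambda_\zeta|\le C\vartheta$.

It\^o's formula for $D(u,\zeta_u)$ and for $j_{u,t}D_\zeta(u,\zeta_u)$ now shows that
\[
D_t=\mathcal M_t-\Lambda-\int_0^t\mathcal E\,du,\qquad
D_\zeta(t,\zeta_t)=\frac{\mathcal M^*_t}{\delta_t}-\Lambda_\zeta-\int_0^tj_{u,t}\,\mathcal E_\zeta\,du .
\]
Both claims follow, the second one by \eqref{eq-a}.
\end{proof}

These estimates are effective where $K$ is large. The next lemma transfers them to all other points, by a monotonicity argument familiar from proofs of local laws.

\begin{lemma}\label{lem-ext}
There is an absolute constant $C_1\ge1$ with the following property. For all $m>0$, $t\ge0$ and $z\in\HH$ there is a deterministic measure $\varpi$ of mass at most $1$ on $\HH\cap\{K(t,\cdot)\ge m\}$ with
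\[
Y(t,z)\le C_1m+C_1\int Y(t,\cdot)\,d\varpi .
\]
\end{lemma}

\begin{proof}
This is trivial if $K(t,z)\ge m$ or $81m>N$, so assume that neither holds. Both $K$ and $\hat K$ are nondecreasing along vertical rays in $\HH$, and $K\ge N/9\ge9m$ where $\ell\ge1$. Hence there is a point $z_*$ vertically above $z$ with $K(t,z_*)=9m$ and $\ell_*:=\ell(z_*)\le1$.

On the circle with center $z_*$ and radius $\ell_*/2$ we have $K\ge m$. Let $\bar Y$ be the mean of $Y$ over this circle; after reflecting its part in the lower half plane, this defines $\varpi$. By \eqref{eq-geo}, $Y\asymp\ell|D'|$ where $\ell\le2$. Thus $|D'|\le C\bar Y/\ell_*$ and $|D''|\le C\bar Y/\ell_*^2$ within distance $\ell_*/4$ of $z_*$. It follows that
\[
|\hat K-K|(t,z_*)=\ell_*^2\,\frac{|\Im D'(z_*)|}{\Im z_*}\le C\bar Y .
\]
Here we use the bound for $D'$ if $\Im z_*\ge\ell_*/4$. Otherwise we use the bound for $D''$ and the fact that $D'(\Re z_*)$ is real.

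On the segment from $z$ to $z_*$ we obtain $|D''|\le(K+\hat K)/\ell^2\le C(m+\bar Y)/\ell^2$. The integral of $\ell^{-2}$ over this segment is at most $\pi/(2\ell(z))$. Hence $\ell(z)|D'(z)|\le C(m+\bar Y)$.
\end{proof}

We return to distribution functions by a variant of Pleijel's formula.

\begin{lemma}\label{lem-kol}
For $t>0$ and $0<m<N$ there are deterministic points $z^1,\dots,z^{N-1}\in\HH$ with $|\Re z^j|\le1$ and $K(t,z^j)=m$ such that
\[
N\dK(\mu_{N,t},\nu_t)\le1+Cm+\max_j\Bigl(\frac1\pi|\Im D(t,z^j)|+CY(t,z^j)\Bigr).
\]
\end{lemma}

\begin{proof}
As $\nu_t$ has no atoms, there are $x_j\in[-1,1]$ with $\nu_t([-1,x_j])=j/N$. Moreover, $K(t,x_j+i\eta)$ runs from $0$ to $N$ as $\eta$ runs through $]0,\infty[$. Choose $z^j=x_j+i\eta$ with $K(t,z^j)=m$.

For real $\xi$, the angle $\phi:=\arg(z^j-\xi)$ satisfies $|\phi-\sin\phi\cos\phi-\pi\mathbf 1_{\xi>x_j}|\le C\sin^2\phi$. We integrate this with respect to $N\mu_{N,t}$ and $N\nu_t$ and find, at the point $z^j$,
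\[
\bigl|\pi N(\mu_{N,t}-\nu_t)(]x_j,\infty[)-\Im D\bigr|\le\eta|D'|+C(K+\hat K).
\]
Here $\hat K\le K+\eta|D'|$, and $\eta|D'|\le CY$ by \eqref{eq-geo}. By monotonicity of distribution functions, passing from the $x_j$ to arbitrary points costs at most $1/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-det}]
The lower bound holds because $\nu_t$ has no atoms, while $\mu_{N,t}$ has an atom of mass at least $1/N$.

For the upper bound, note that $M=0$ and $\vartheta=1$. Let $Y^*\le8N$ be the supremum of $Y$ over all $t$ and $\zeta$, so that also $Z\le Y^*$. We claim that $Y^*\le C$. Assume that $Y^*>0$ and put $m:=Y^*/(2C_1)$. If $K_t\ge m$, then Proposition \ref{prop-char}(1) and \eqref{eq-kernel} give
\[
\int_0^tkZ\,du\le CY^*/m\le C,\qquad F_u\le C\quad(0\le u\le t).
\]
So $Y_t\le C$ by \eqref{eq-Y} and Gronwall's inequality. Lemma \ref{lem-ext} now shows that $Y^*\le Y^*/2+C$, which proves the claim.

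By \eqref{eq-ImD} we conclude that $|\Im D|\le C$ wherever $K=1$. Lemma \ref{lem-kol} with $m=1$ completes the proof.
\end{proof}

\begin{remark}
The ordered zeros of the Jacobi polynomial $P_N^{(q-N,p-N)}$ form a stationary solution for $\kappa=\infty$ by \cite[Theorem 1.1]{AVW}. Letting $t\to\infty$, we see that their empirical distribution is within Kolmogorov distance $C/N$ of $\nu_\infty$, uniformly in $p,q>N-1$.
\end{remark}

\section{Error bounds for Jacobi processes}

Now let $\kappa<\infty$. We use two standard tools. First, a real continuous martingale $\mathcal N$ with $\mathcal N_0=0$ satisfies
\begin{equation}\label{eq-exp}
P\bigl(|\mathcal N_t|>\sqrt{2\lambda Q},\ \langle\mathcal N\rangle_t\le Q\bigr)\le2e^{-\lambda}\qquad(\lambda,Q>0).
\end{equation}
Second, let $0\le W_\omega\le H$ be jointly measurable random variables with $P(W_\omega>h)\le\varepsilon$ for some $h\ge1$ and almost all $\omega$ with respect to a deterministic measure $\varpi$ of mass at most $b$. Markov's inequality for $\int(W_\omega-h)_+\,\varpi(d\omega)$ gives
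\begin{equation}\label{eq-avg}
P\Bigl(\int W_\omega\,\varpi(d\omega)>2hb\Bigr)\le H\varepsilon .
\end{equation}
This replaces union bounds over space and time, which would not be uniform in $t$ and in the starting point.

\begin{proposition}\label{prop-local}
Let $\Pi(y):=\sup_{t\ge0,\,z\in\HH}P(Y(t,z)>y)$. Then
\[
\Pi(y)\le2e^{-c\kappa y^2}\qquad\text{for }y\ge C\bigl(\vartheta+\sqrt{\kappa^{-1}\log N}\bigr).
\]
\end{proposition}

\begin{proof}
Fix $y\ge\vartheta$ and $\gamma>0$, and put $m:=y/(2C_1)$ and $h:=\vartheta+\gamma/\sqrt\kappa$. Call an event \emph{negligible} if its probability is at most $N^C(\Pi(2y)+e^{-\gamma^2})$. The constant $C$ will be increased a fixed number of times.

By \eqref{eq-avg}, at each given point we have $Z\le4y$ outside a negligible event. Consider a characteristic with $K_t\ge m$. By \eqref{eq-avg}, Proposition \ref{prop-char}(1) and \eqref{eq-kernel},
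\begin{equation}\label{eq-good}
\int_0^tkZ\,du\le C,\qquad\int_0^ta_{u,t}\delta_u^{-2}Z_u\,du\le C
\end{equation}
outside a negligible event.

We next bound $\mathcal M^*_t$. If $\xi=\Re w$ with $|w|=1$ and $\Im w\ge0$, then
\[
\frac{\sqrt{\sigma(\xi)}}{z-\xi}=\frac1i\Bigl(\frac1{1-\zeta w}-\frac1{1-\zeta\bar w}\Bigr).
\]
The $\zeta$-derivative of this function has modulus at most $(P(\zeta,w)+P(\zeta,\bar w))/\delta$. By \eqref{eq-R} and \eqref{eq-a}, the real and imaginary parts of the stochastic integral $\mathcal M_t^*$ therefore have quadratic variations at most $\frac4\kappa\int_0^ta_{u,t}^2\hat{\mathcal R}\,du$.

Since $\hat V-V=-2\zeta^2D_\zeta$, we get $|\hat{\mathcal R}-\mathcal R|\le C\delta^{-2}Z$ from \eqref{eq-cauchy}. Moreover $\int_0^ta_{u,t}^2\mathcal R\,du\le1/2$. Thus both quadratic variations are at most $C/\kappa$ on the event \eqref{eq-good}. By \eqref{eq-exp}, $F_t\le Ch$ outside a negligible event.

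As $K_u\ge m$ for $u\le t$, the same holds for each $F_u$. Since $Y\le8N$, inequality \eqref{eq-Y} remains true with $F^\circ:=\min(F,8N)$ in place of $F$. We apply \eqref{eq-avg} to $Z_uF_u^\circ\le64N^2$ and obtain $\int_0^tkZF^\circ du\le Ch$ outside a negligible event. Gronwall's inequality and \eqref{eq-good} then give, outside a negligible event,
\[
Y_t\le F_t^\circ+C\exp\Bigl(C\int_0^tkZ\,du\Bigr)\int_0^tkZF^\circ du\le Ch .
\]

By Lemma \ref{lem-ext} and \eqref{eq-avg}, at an arbitrary point we have $Y\le y/2+C_2h$ outside a negligible event, with an absolute constant $C_2\ge1$. Choose $\gamma:=\sqrt\kappa\,y/(4C_2)$. For $y\ge4C_2\vartheta$ we have $C_2h\le y/2$, and so
\[
\Pi(y)\le N^A\bigl(\Pi(2y)+e^{-2c\kappa y^2}\bigr)
\]
with absolute constants $A\ge1$ and $c>0$. We iterate this, using $\Pi(y)=0$ for $y\ge8N$. If $c\kappa y^2\ge A\log N$, the result is
\[
\Pi(y)\le\sum_{j\ge0}N^{A(j+1)}e^{-2c4^j\kappa y^2}\le\sum_{j\ge0}e^{-c4^j\kappa y^2}\le2e^{-c\kappa y^2}.\qedhere
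\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-sto}]
Let $y:=C_3(\vartheta+\sqrt{\lambda/\kappa})$ with a large absolute constant $C_3$. We may assume that $y<N$, as the claim is trivial otherwise. Consider the characteristic ending at one of the points $z^j$ of Lemma \ref{lem-kol} with $m=y$.

We use Proposition \ref{prop-local}, \eqref{eq-avg} and $\lambda\ge\log N$. If $C_3$ is large enough, then outside an event of probability $e^{-\lambda}$,
\begin{equation}\label{eq-good2}
Y_t\le y,\qquad\int_0^tkZ\,du\le C,\qquad\int_0^tkZY\,du\le Cy .
\end{equation}
On this event, $|\Im D_t|\le|\Im\mathcal M_t|+Cy$ by \eqref{eq-ImD}.

The identity $2(\Im w)^2=|w|^2-\Re w^2$ shows that
\[
\langle\Im\mathcal M\rangle_t=\frac1\kappa\int_0^t(\hat I+\Re\hat S')\,du .
\]
We now remove the hats. Up to a real constant, $\hat S-S$ equals $f:=\sigma D'=\frac12(1-\zeta^2)D_\zeta$. As in Lemma \ref{lem-path}, $|f'|\le CkZ$. Moreover,
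\[
|\Im f|\le C|\Im\zeta|\,Z/\delta .
\]
Indeed, if $|\Im\zeta|\ge(1-|\zeta|)/4$, then $|1-\zeta^2|\le C|\Im\zeta|$. Otherwise $|f_\zeta|\le CZ/\delta$ on the segment from $\zeta$ to $\Re\zeta$ by \eqref{eq-cauchy}, and $f(\Re\zeta)$ is real. As $\Im z=|\Im\zeta|\,\delta/(2|\zeta|^2)$, we conclude that $|\hat I-I|=|\Im f|/\Im z\le CkZ$.

Proposition \ref{prop-char}(3) now gives $\langle\Im\mathcal M\rangle_t\le(\log N+C)/(2\kappa)$ on the event \eqref{eq-good2}. By \eqref{eq-exp}, outside an event of probability $3e^{-\lambda}$ we have $Y(t,z^j)\le y$ and
\[
|\Im D(t,z^j)|\le\sqrt{\lambda(\log N+C)/\kappa}+Cy\le\sqrt{\lambda\log N/\kappa}+Cy .
\]
A union bound over $j$ and Lemma \ref{lem-kol} complete the proof.
\end{proof}

\begin{proposition}\label{prop-opt}
For all $\kappa\in]0,\infty[$ and $0<\rho<1$,
\[
\lim_{N\to\infty}\ \sup_{p,q,x,t}\ P\Bigl(N\dK(\mu_{N,t},\nu_t)>\frac{\rho\log N}{\pi\sqrt\kappa}\Bigr)=1 .
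\]
\end{proposition}

\begin{proof}
Let $\mu_N^G$ be the empirical distribution of the Gaussian ensemble with density proportional to $\prod_{i<j}|x_i-x_j|^{2\kappa}\prod_ie^{-\kappa Nx_i^2/2}$. By \cite[Theorem 1.9]{BLZ}, for $0<\varepsilon<2$,
\[
\frac{\pi\sqrt\kappa\,N}{\log N}\sup_{|x|<2-\varepsilon}(\mu_N^G-\mu_{sc,2})(]x,\infty[)\longrightarrow1\qquad\text{in probability}.
\]

Fix $N$, let $p=q$ be large, and draw the starting point from the stationary distribution. Its density is proportional to $\prod_{i<j}|x_i-x_j|^{2\kappa}\prod_i(1-x_i^2)^{\kappa(p-N+1)-1}$; see \cite{De2}. For every starting point, $\dK(\nu_t,\nu_\infty)\to0$ as $t\to\infty$, because $\nu_\infty$ has no atoms. By stationarity, the supremum in the claim is thus at least the probability that
\[
N\dK(\mu_{N,0},\nu_\infty)>\frac{\rho'\log N}{\pi\sqrt\kappa},\qquad\text{where }\rho<\rho'<1 .
\]
Now dilate by $\sqrt{2p/N}$ and let $p\to\infty$. Then the stationary distribution tends to the Gaussian ensemble in total variation, and $\nu_\infty$ tends to $\mu_{sc,2}$. The claim follows from the quoted result.
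\end{proof}

\section{Wigner-, Marchenko-Pastur- and Wachter-type limit theorems}

Let $X^N$ be Jacobi processes with parameters $p_N,q_N,\kappa_N$. For arbitrary $a_N,s_N>0$ and $b_N\in\mathbb R$ put
\[
\tilde\mu_{N,t}:=\frac1N\sum_{i=1}^N\delta_{a_N(X^N_{t/s_N,i}-b_N)},
\]
and let $\tilde\nu_{N,t}$ be the free flow rescaled in the same way. Write $G_\mu(z):=\int(z-\xi)^{-1}\mu(d\xi)$. By \eqref{pde}, $G=G_{\tilde\nu_{N,t}}$ solves $\partial_tG=-(\sigma_NG^2+\tau_NG)'$ with the polynomials
\[
\sigma_N(z):=\frac{Na_N^2}{s_N}\,\sigma\Bigl(b_N+\frac z{a_N}\Bigr),\qquad\tau_N(z):=\frac{a_N}{s_N}\,\tau\Bigl(b_N+\frac z{a_N}\Bigr).
\]

\begin{theorem}\label{thm-general}
Assume that $\sigma_N\to\sigma_\infty$ and $\tau_N\to\tau_\infty$ coefficientwise, and that $\tilde\mu_{N,0}$ tends weakly to a probability measure $\mu$. Then for each $t>0$ there is a unique probability measure $\mu_t$ such that $G_{\mu_t}(z_t)=G_t$ for all large $R$, where
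\begin{equation}\label{eq-ham}
\dot z=2\sigma_\infty(z)G+\tau_\infty(z),\quad\dot G=-\sigma_\infty'(z)G^2-\tau_\infty'(z)G,\qquad z_0=iR,\quad G_0=G_\mu(iR).
\end{equation}
Moreover, $\tilde\nu_{N,t}\to\mu_t$ weakly. If $N\kappa_N\to\infty$, then also $\tilde\mu_{N,t}\to\mu_t$ weakly, almost surely.
\end{theorem}

\begin{proof}
Write $\sigma_\infty=c_0+c_1z+c_2z^2$, $\tau_\infty=e_0+e_1z$ and $U:=zG$. Then \eqref{eq-ham} becomes
\[
\dot G=-G(c_1G+2c_2U+e_1),\qquad\dot U=G(2c_0G+c_1U+e_0).
\]
For $R\to\infty$, the initial value $(G_0,U_0)$ tends to the equilibrium $(0,1)$. Hence, uniformly in $u\in[0,t]$,
\begin{equation}\label{eq-asy}
z_uG_u\to1,\qquad z_u=iR\,e^{(2c_2+e_1)u}(1+o(1)).
\end{equation}
In particular, $z_u$ stays in $\HH$ for large $R$.

Fix such an $R$. The characteristic of $\tilde\nu_{N,\cdot}$ starting at $iR$, together with the value of the Cauchy transform along it, solves \eqref{eq-ham} with $\sigma_N,\tau_N,\tilde\mu_{N,0}$ in place of $\sigma_\infty,\tau_\infty,\mu$. By continuous dependence on the data, every vague limit point $\mu_t$ of $\tilde\nu_{N,t}$ satisfies $G_{\mu_t}(z_t)=G_t$. By \eqref{eq-asy} it has mass $1$. The points $z_t$ trace out a nonconstant curve as $R$ varies, so $\mu_t$ is unique by the identity theorem. Thus $\tilde\nu_{N,t}\to\mu_t$ weakly.

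Finally, we use Theorem \ref{thm-det}, Theorem \ref{thm-sto} with $\lambda=3\log N$, and the Borel-Cantelli lemma. Almost surely, for all large $N$,
\[
\dK(\tilde\mu_{N,t},\tilde\nu_{N,t})\le C\Bigl(\frac1N+\frac1{N\kappa_N}+\frac{\log N}{\sqrt N\sqrt{N\kappa_N}}\Bigr),
\]
and this tends to $0$ if $N\kappa_N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-wigner}]
Here $s_N=p_N+q_N$, and $Na_N/s_N=\frac12\sqrt{N/p_N+N/q_N}\to0$. For large $N$ we have $\chi=0$ and
\[
\sigma_N(z)=1-\frac{2Na_Nb_N}{s_N}z-\frac N{s_N}z^2\to1,\qquad\tau_N(z)=\frac{2Na_Nb_N}{s_N}-\Bigl(1-\frac{2N}{s_N}\Bigr)z\to-z .
\]
The solution of \eqref{eq-ham} is $G_t=e^tG_0$, $z_t=e^{-t}z_0+(1-e^{-2t})G_t$. With $w=e^{-t}z_0$ this means that
\[
G_{\mu_t}\bigl(w+(1-e^{-2t})G_{e^{-t}\mu}(w)\bigr)=G_{e^{-t}\mu}(w).
\]
By \cite{B}, the free convolution of $e^{-t}\mu$ with the semicircle law of variance $1-e^{-2t}$ satisfies this relation, for an arbitrary probability measure $\mu$. The first claim thus follows from Theorem \ref{thm-general}.

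For the converse let $G_N:=G_{\tilde\mu_{N,t}}$ and $\theta_N:=1-1/\kappa_N$. For large $N$ and $z\in\HH$, Lemma \ref{lem-ito} gives
\[
\mathbb E\,G_N(1,z)-G_N(0,z)+\int_0^1\mathbb E\,(\sigma_NG_N^2+\tau_NG_N)'\,dt=-\frac{\theta_N}N\int_0^1\mathbb E\,(\sigma_NG_N)''\,dt .
\]
For the free flows $\tilde\nu_{N,t}$ the left hand side is zero. If $\tilde\mu_{N,t}$ and $\tilde\nu_{N,t}$ have the same limits, the left hand side therefore tends to $0$ by bounded convergence. The integral on the right tends to $\int_0^1G_{\mu_t}''(z)\,dt$. This is asymptotic to $2z^{-3}$ along the imaginary axis, so it does not vanish identically. Hence $\theta_N/N\to0$, that is, $N\kappa_N\to\infty$.
\end{proof}

\begin{example}
Let $p_N/N\to\hat p\in[1,\infty[$, $q_N/N\to\infty$, $a_N=q_N/N$, $b_N=-1$ and $s_N=p_N+q_N$. Then $\sigma_\infty=2z$ and $\tau_\infty=2(\hat p-1)-z$. With $\gamma_t:=2(1-e^{-t})$, the solution of \eqref{eq-ham} is
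\[
\frac1{G_t}=\frac{e^{-t}}{G_0}+\gamma_t,\qquad U_t+\hat p-1=\frac{U_0+\hat p-1}{1-\gamma_tG_t}.
\]
In terms of R-transforms this reads
\[
R_{\mu_t}(z)=\frac{e^{-t}}{(1-\gamma_tz)^2}\,R_\mu\Bigl(\frac{e^{-t}z}{1-\gamma_tz}\Bigr)+\frac{\hat p\,\gamma_t}{1-\gamma_tz}.
\]
This is the Marchenko-Pastur-type limit of \cite[Theorems 3.8 and 4.3]{AVW}. It now holds for every probability measure $\mu$ on $[0,\infty[$ and whenever $N\kappa_N\to\infty$.
\end{example}

\begin{example}
Let $p_N/N\to\hat p$ and $q_N/N\to\hat q$ with $\hat p,\hat q\in[1,\infty[$, and let $a_N=1$, $b_N=0$ and $s_N=N$. Then $\sigma_\infty=1-z^2$ and $\tau_\infty=(\hat p-1)(1-z)-(\hat q-1)(1+z)$. So $\mu_t$ is the distribution of the free Jacobi process, whose stationary law is that of Wachter. The convergence proved in \cite{DGH} for $\kappa=\infty$ thus holds whenever $N\kappa_N\to\infty$.
\end{example}

\section{Appendix: Estimates along the characteristics}

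Here we prove Proposition \ref{prop-char}. Write $z=x+i\eta$ for the point of the characteristic at time $u$, and put
\[
I_j:=N\int\frac{\xi^j}{|z-\xi|^2}\,\nu_u(d\xi)\quad(j=0,1),\qquad I_\pm:=I_0\pm I_1\ge I/2 .
\]
For a complex number $f$ let $[f]:=\Im f/\eta$. The following identities are elementary:
\begin{gather}
[g]=-I_0,\qquad[zg]=-I_1,\qquad[z^2g]=N+I-I_0,\qquad[zf^2]=[zf]^2-|z|^2[f]^2,\label{eq-id1}\\
N+I=(1+|z|^2)I_0-2xI_1=\tfrac12\bigl(|1-z|^2I_++|1+z|^2I_-\bigr).\label{eq-id2}
\end{gather}
Recall from Section 2 that
\begin{equation}\label{eq-eta}
\dot\eta/\eta=-(n+2I),\qquad\dot g=2zg^2+(\alpha+\beta)g .
\end{equation}

\subsection*{Step 1: The angles}
Let $\phi_\pm:=\arg(z\mp1)\in]0,\pi[$. By \eqref{eq-v},
\[
\pm\dot\phi_\pm=\eta\int\frac{1\pm\xi}{|z-\xi|^2}\,\varrho_u(d\xi)\ge2\eta I_\pm .
\]
Hence $\int_0^t\eta I_\pm\,du\le\pi/2$, and so $\int_0^t\eta I_0\,du\le\pi/2$. As $|\Im((1\pm z)g)|=\eta I_\pm$, this proves the first claim in (2).

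\subsection*{Step 2: The local particle number}
Put $b:=I_1/I_0\in[-1,1]$. Since $\eta I_0=-\Im g$, equations \eqref{eq-id1}--\eqref{eq-eta} give
\[
\frac d{du}\log(\eta^2I_0)=-2I_0(1-2xb+b^2).
\]
For $|x|\le1$ we have $K=\eta^2I_0$ and $1-2xb+b^2\ge1-x^2\ge1-|x|$. For $x>1$ we have $K=\eta^2I_0/\sin^2\phi_+$ and $\cot\phi_+=(x-1)/\eta$. Step 1 then yields
\[
\dot K/K\le-2I_0\bigl(1-2xb+b^2+2(x-1)(1+b)\bigr)=-2I_0\bigl((1-b)^2+2(x-1)\bigr).
\]
The case $x<-1$ is symmetric. In all cases, $-\dot K\ge2\bigl|1-|x|\bigr|I_0K$. So $K$ is nonincreasing, and
\[
\frac r{\ell^2}=\frac{rI_0}K\le\frac{\bigl|1-|x|\bigr|I_0+\eta I_0}K\le-\frac{\dot K}{2K^2}+\frac{\eta I_0}{K_t}.
\]
Integrating this, and using Step 1 and \eqref{eq-geo}, we obtain (1).

\subsection*{Step 3: The integral of $I$}
The quantity $T:=|g|^2/I_0$ satisfies $\eta^2I_0\le T\le N$, the upper bound by the Cauchy-Schwarz inequality. Moreover $\Im(1/g)=\eta/T$ and $\frac d{du}(1/g)=-2z-(\alpha+\beta)/g$. With \eqref{eq-eta} it follows that
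\[
\dot T/T=-2I-2(N-T)\le-2I .
\]
If $|\Re z_t|\le1$, then $T_t\ge K_t$, and so $\int_0^tI\,du\le\frac12\log(N/K_t)$. To complete the proofs of (2) and (3), it remains to show that
\begin{equation}\label{eq-goal}
\Re\int_0^tS'du\le C,\qquad\Bigl|\Im\int_0^tS'du\Bigr|\le C .
\end{equation}

\subsection*{Step 4: A Riccati inequality}
By \eqref{eq-E} we have $\ddot\eta/\eta=[zE]$. Hence $2\dot I=(n+2I)^2-[zE]$ by \eqref{eq-eta}. From \eqref{eq-id1},
\[
[zE]=(n+2I-2I_0)^2+4|z|^2(I_0^2-I_1^2)-4I_1^2+4(\beta-\alpha)I_1 .
\]
Using \eqref{eq-id2} and $I_\pm\ge I/2$, we arrive at
\begin{equation}\label{eq-ric}
\dot I=|1-z|^2I_+^2+|1+z|^2I_-^2+2\alpha I_++2\beta I_-\ge I(I+n/2).
\end{equation}
Since $I$ is finite on $[0,t]$, comparison with the corresponding differential equation gives
\[
I_u\le\frac{n/2}{e^{n(t-u)/2}-1}\le\frac1{t-u}.
\]
With $h:=\min(t,1/n)$ we conclude that
\begin{equation}\label{eq-early}
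\int_0^{t-h/2}|S'|\,du\le\int_0^{t-h/2}I\,du\le C .
\end{equation}

\subsection*{Step 5: The conserved quantity}
On $[t-h,t-h/2]$ we have $0\le I\le2/h$. So $\dot I\le4/h^2$ at some point of this interval. At that point, \eqref{eq-ric} gives
\[
|1\mp z|\,I_\pm\le2/h,\qquad\alpha I_+\le2/h^2,\qquad\beta I_-\le2/h^2 .
\]
We use $|1\pm z|\le2+|1\mp z|$, \eqref{eq-id2} and $n\le1/h$ to obtain
\[
|\sigma g^2|\le N|\sigma|I_0\le\frac N2\sum_\pm\bigl(2|1\mp z|+|1\mp z|^2\bigr)I_\pm\le\frac C{h^2}.
\]
Furthermore, the Cauchy-Schwarz inequality gives
\[
|(1\pm z)g|\le N+N\int\frac{1\pm\xi}{|z-\xi|}\,\nu_u(d\xi)\le N+\sqrt{2NI_\pm},
\]
and hence $|\tau g|\le C/h^2$. As $E$ is constant along the characteristic,
\begin{equation}\label{eq-Ebound}
|E|\le C/h^2 .
\end{equation}

In particular, $\sigma g^2+\tau g$ is bounded on $\HH$ at time $t$. An atom of $\nu_t$ at $\xi\in]-1,1[$ would make this function grow like $\eta^{-2}$ along $\xi+i\eta$ as $\eta\to0$. An atom at $\pm1$ would make it grow like $\eta^{-1}$, because $\alpha,\beta\ge0$. This proves (4).

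\subsection*{Step 6: The final time interval}
Let $J_u:=\partial z_u/\partial z_t$, so that $\dot J=v'J=(2S'-n)J$. Differentiating \eqref{eq-E} with respect to $z_t$, we see that $(\partial_u^2-E)J$ is a constant multiple of $z_u$. By \eqref{eq-E} again, $\partial_u(\partial_u^2-E)^2J=0$. Consequently, the function
\[
f(w):=\frac{J_{t-h+hw}}{J_{t-h}}=\exp\int_{t-h}^{t-h+hw}(2S'-n)\,du\qquad(0\le w\le1)
\]
solves $\partial_w(\partial_w^2-h^2E)^2f=0$. The coefficients of this equation are bounded by \eqref{eq-Ebound}.

The solutions of such equations whose initial data at $0$ have norm $1$ form a compact family. None of them vanishes identically on $[0,1/2]$. Therefore $|f(1)|\le C\max_{[0,1/2]}|f|$, and this is at most $C$ by \eqref{eq-early}. Since $nh\le1$, we obtain $\Re\int_{t-h}^tS'du\le C$.

Finally, $\Re f$ is a nontrivial solution of the real equation
\[
\partial_w(\partial_w^2-h^2E)^2(\partial_w^2-h^2\bar E)^2\,\Re f=0
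\]
of order $9$ with bounded coefficients. Suppose that it has $9$ zeros in an interval of length $\varepsilon\le1$. By Rolle's theorem, its derivatives of order at most $8$ are then bounded on this interval by $\varepsilon$ times the maximum modulus of the ninth derivative. This contradicts the equation if $\varepsilon<c$. So $\Re f$ has at most $C$ zeros in $[0,1]$.

As $f$ does not vanish, its argument changes by at most $\pi$ on each interval between these zeros. Hence $|\Im\int_{t-h}^tS'du|\le C$. Together with \eqref{eq-early} this proves \eqref{eq-goal}, and thus Proposition \ref{prop-char}.\qed

\end{document}
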